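\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tU}{\widetilde{U}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Absolute Equivalence of Second Order PDEs in the Plane\\ and their Laplace Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Hilbert--Cartan problem of absolute equivalence for analytic scalar second-order PDEs in two independent variables, locally near generic points, by reducing it to contact equivalence. For elliptic and parabolic equations the two notions coincide, except that all Goursat parabolic equations are absolutely equivalent to $u_{xx}=0$. Every absolute equivalence of hyperbolic equations is a composition of non-linear Laplace transformations along one family of characteristics. The number of factors is bounded by a universal constant, unless the equation becomes linear after an integrable extension of rank at most seven. We conclude with an application to self-equivalences.

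\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 58J72; 35A30; 58A15; 35L70
\end{abstract}

\section{Introduction}

By a theorem of B\"acklund \cite{Backlund}, every invertible transformation of the jets of one function is a contact transformation. This fails on the solutions of a PDE, as the Laplace transformation of a linear hyperbolic equation shows. Hilbert \cite{Hilbert} proposed to classify differential equations up to \emph{all} invertible transformations that involve finitely many derivatives. Cartan \cite{Cartan14} called this relation \emph{absolute equivalence}, and reduced it to ordinary equivalence for underdetermined systems of ODEs with one arbitrary function. The general problem is hard because the order of the transformation is not known in advance.

For scalar second-order PDEs in the plane there is a classical supply of absolute equivalences: the B\"acklund transformations of type $B_1$ of Clairin and Goursat \cite{Clairin,Goursat18,Goursat25}. For equations $u_{xy}=f(x,y,u,u_x,u_y)$ they reappear in the work of Yamilov \cite{Yamilov} and of Sokolov and Svinolupov \cite{SokSvi}; see \cite{Startsev} for a recent account. For \emph{linear} equations and \emph{linear} substitutions, Shemyakova \cite{Shem} obtained a factorisation into Laplace and Wronskian transformations, provided the Laplace sequence is long enough. As far as we know, it has not been decided whether a non-linear equation can have absolute equivalences other than compositions of $B_1$ transformations, nor how long such compositions can be. We answer both questions, with no restriction on the equation or on the transformation.

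\subsection*{The main idea: locating a contact structure along the characteristics}

An absolute equivalence from a second-order equation $\E$ to an equation $\E'$ is given by formulas
\begin{gather*}
x'=f(x,y,u,u_x,u_y,\dots),\qquad y'=g(x,y,u,u_x,u_y,\dots),\qquad u'=w(x,y,u,u_x,u_y,\dots),
\end{gather*}
which have, on solutions, an inverse of the same kind. The forms $\theta=du-u_xdx-u_ydy$ and $\theta'=du'-u'_{x'}dx'-u'_{y'}dy'$ then live on one infinite-dimensional manifold. The problem is to find all forms on it that can play the role of $\theta'$.

If $\E$ is hyperbolic, differentiation along the two families of characteristics produces the sequence $\dots,\theta_{-1},\theta_0=\theta,\theta_1,\dots$ of Laplace transforms of $\theta$, familiar from the theory of Darboux integrability \cite{AK,SokZhi}. We show that $\theta'$ is proportional to some $\theta_N$, and that every form between $\theta_0$ and $\theta_N$ also comes from a second-order equation.

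To bound $N$ we compare the two ends of this chain of equations. Each end provides a parameter along the characteristics. If the chain is long, the variation of one parameter with respect to the other satisfies, away from the ends, a linear ODE of bounded order. This ODE defines a projective structure on the characteristics, and the projective coordinates turn out to be the independent variables of a linear equation.

\subsection*{Structure of the paper}

Section \ref{secPrelim} collects the preliminaries, and Section \ref{secResults} states Theorems \ref{thIrr}, \ref{thPar}, \ref{thHyp} and \ref{thBound}. Sections \ref{secLaplace} and \ref{secLong} develop the tools for the hyperbolic case. The theorems are proved in Section \ref{secProofs} and applied to self-equivalences in Section \ref{secSelf}.

\subsection*{Notation and conventions}

All objects are real-analytic. All statements are \emph{local and generic}: the open set under consideration may be replaced, finitely many times, by a connected neighbourhood of any point of a dense open subset. In particular, non-zero functions may be inverted. Equations have one unknown, $n\ge2$ independent variables and order $k\geq 2$.

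Brackets $\Span{\,\cdot\,}$ denote the span over the field of functions, and $L_Z$ is the Lie derivative. A congruence modulo a space of $1$-forms refers to the algebraic ideal that the space generates.

\section{Preliminaries on infinite prolongations and contact forms}\label{secPrelim}

\subsection{Absolute equivalences and integrable extensions}

An equation is a hypersurface $\E\subset J^k(n,1)$ with non-vanishing symbol. Open subsets $U$ of its infinite prolongation $\E^\infty$, and functions on them, are pulled back from finite prolongations. The total derivatives $D_i$ span the \emph{Cartan distribution}, whose sections are the \emph{total vector fields}.

An \emph{integrable extension} of rank $r$ is an open subset of $U\times\R^r$ with commuting lifts of the $D_i$; in other words, it is a compatible system $D_it^a=f_i^a$. The lifts span its Cartan distribution. From now on $U$ is open in some $\E^\infty$ or in an integrable extension of it.

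An \emph{absolute equivalence} is an analytic isomorphism that respects the Cartan distributions. A \emph{presentation} of $U$ is an absolute equivalence of $U$ with an open subset of some $\E'^\infty$; we use it to identify the two. Let $K$ be the quotient field of the ring of functions on $U$, and $\Omega$ the $K$-space of $1$-forms.

\begin{Lemma}\label{lemInv}
Let $\Phi\colon U\to\E'^\infty$ map Cartan planes isomorphically onto Cartan planes. If the differentials of the coordinates of $\E'^\infty$ pull back to a basis of $\Omega$, then $\Phi$ is a presentation.
\end{Lemma}

\begin{proof}
The forms $dx^i$, $du$, $dt^a$ are combinations of finitely many elements of this basis. Hence $x^i$, $u$, $t^a$ are functions of finitely many coordinates of $\E'^\infty$. Total differentiation expresses the remaining coordinates of $U$ in the same way, on one open set, and this defines a left inverse of $\Phi$. It is also a right inverse, because the pulled back coordinates are functionally independent.
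\end{proof}

\subsection{Basic forms and retracting spaces}

A subspace $\Lambda\subset\Omega$ is \emph{integrable} if it has a basis of exact forms $dg_i$. The functions $f$ with $df\in\Lambda$ form a subfield $K(\Lambda)$. The $K(\Lambda)$-linear combinations of the $dg_i$ are the forms \emph{basic} for $\Lambda$; they do not depend on the choice of the $g_i$. A subspace is \emph{defined over} $\Lambda$ if it is spanned by basic forms. Linear algebra with basic forms takes place over $K(\Lambda)$, so sums and intersections of subspaces defined over $\Lambda$ are defined over $\Lambda$. If $L_Z\Lambda\subset\Lambda'$, with $\Lambda'$ integrable, then $L_Z$ sends forms basic for $\Lambda$ to forms basic for $\Lambda'$.

We use the following facts from \cite[Chapter II]{BCG}. For a finite-dimensional $I\subset\Omega$, the \emph{retracting space} $\Ret I$ is the smallest subspace $R\supset I$ with $dI\subset I\wedge\Omega+R\wedge R$. It is the annihilator of the Cauchy characteristics of $I$, and also the smallest integrable subspace over which $I$ is defined. For a single form $\omega$, the dimension of $\Ret\omega$ is an odd number $2r+1$, the \emph{class} of $\omega$, and $\omega$ is proportional to $dz-\sum_{i=1}^rp_idx^i$ for independent functions $z$, $p_i$, $x^i$.

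\subsection{The module of contact forms}

Let $C\subset\Omega$ be the annihilator of the Cartan distribution. A total vector field $Z$ acts on $C$ by $Z\omega:=L_Z\omega=Z\lrcorner\, d\omega$. This makes $C$ a module over the ring $\D$ of total differential operators. Let $\D_r$ be the operators of order at most $r$, and $K[Z]$ the subring generated by $K$ and $Z$. None of these objects depends on a presentation.

A presentation $\E$ singles out its \emph{contact form} $\theta=du-u_idx^i$. This form generates $C$, and $C\simeq\D/\D\ell$, where $\ell$ is the linearisation of $\E$. For $\omega\in C$ we have
\begin{gather}\label{eqSplit}
d\omega=\sum_i dx^i\wedge D_i\omega+d_V\omega ,
\end{gather}
where the vertical differential $d_V$ commutes with the $D_i$ and $d_V\theta=0$. Put $F_r:=\D_r\theta$. Then $d_Vf\in F_r$ for a function $f$ of order $r$, and
\begin{gather}\label{eqdF}
dF_r\subset F_{r+1}\wedge\Omega .
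\end{gather}

\begin{Lemma}\label{lemSymb}
Two presentations of $U$ have proportional symbols, hence the same order. They differ by a contact transformation if and only if their contact forms are proportional.
\end{Lemma}

\begin{proof}
The graded ring of $\D$ is a polynomial ring over $K$, and the graded module of $(C,F_\bullet)$ is its quotient by the symbol of $\ell$. The support of the graded module, counted with multiplicities, is the same for all good filtrations \cite[Appendix D]{HTT}. This gives the first claim.

If $\Span{\theta'}=\Span\theta$, then the retracting spaces agree, so the coordinates of one copy of $J^1$ are functions of those of the other. This change of coordinates is a contact transformation. Its prolongation is the given equivalence, since the higher derivatives are determined by the Cartan distribution. The converse is clear.
\end{proof}

\section{Description of the main results}\label{secResults}

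The first result is elementary and may be known to specialists. It is the only one in which $n$ and $k$ are arbitrary.

\begin{Theorem}\label{thIrr}
If the symbol of $\E$ is irreducible over $\R$, then every absolute equivalence from $\E$ to a scalar equation is a contact transformation. This applies to elliptic second-order equations in the plane, and to second-order equations whose symbol has rank at least three.
\end{Theorem}

From now on $n=k=2$. If $\E$ is parabolic then, after a linear change of $x$, $y$ and up to a factor,
\begin{gather}\label{eqPar}
\ell=X^2+aX+bD_y+c,\qquad X=D_x+\lambda D_y .
\end{gather}
We call $\E$ \emph{Goursat parabolic} if $b=0$. These are the parabolic equations with completely integrable characteristic system, studied in \cite{Cartan10}.

\begin{Theorem}\label{thPar}
Every Goursat parabolic equation is absolutely equivalent to $u_{xx}=0$. For any other parabolic equation, every absolute equivalence to a scalar equation is a contact transformation.
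\end{Theorem}

If $\E$ is hyperbolic, we may take as characteristic vector fields
\begin{gather}\label{eqXY}
X=D_x+\lambda D_y,\qquad Y=D_x+\mu D_y,\qquad\lambda\ne\mu,\qquad [Y,X]=pX+qY .
\end{gather}
Let $\sigma,\tau\in\Span{dx,dy}$ be the dual forms. The relation $\ell\theta=0$ can be written uniquely as
\begin{gather}\label{eqLap}
(Y+b)\theta^+=h\theta,\qquad \theta^+:=(X+a)\theta ,
\end{gather}
and $h$ is a \emph{Laplace invariant} \cite{AK,SokZhi}. Exchanging $X$ and $Y$ gives a form $\theta^-$.

\begin{Definition}
If $\theta^\pm$ is proportional to the contact form of a presentation $\E^\pm$, we call $\E^\pm$ a \emph{Laplace transform} of $\E$. The \emph{Laplace chain} of $\E$ is the maximal sequence $\dots,\E_{-1},\E_0=\E,\E_1,\dots$ with $\E_{j\pm1}=\E_j^\pm$. Any $N+1$ consecutive members form a \emph{chain of length} $N$.
\end{Definition}

By Lemma \ref{lemSymb}, the $\E_j$ are unique up to contact transformations. The passage from $\E$ to $\E^\pm$ is the $B_1$ transformation of \cite{Clairin,Goursat25}.

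A point of $\E$ is a Lagrangian plane in a contact space of $J^1$, and $X$ spans a line in this plane. Following \cite{AAMP,MM}, we say that the $X$-characteristics are \emph{strong} if all nearby Lagrangian planes through each such line belong to $\E$.

\begin{Theorem}\label{thHyp}
Let $\E$ be hyperbolic.
\begin{enumerate}\itemsep=0pt
\item[$1)$] $\E^+$ exists if and only if $h\neq0$ and the $X$-characteristics are strong.
\item[$2)$] Every absolute equivalence from $\E$ to a scalar equation is a composition of Laplace transformations, all in the same direction, followed by a contact transformation.
\end{enumerate}
Thus $\E'$ is absolutely equivalent to $\E$ if and only if it is contact equivalent to a member of the Laplace chain of $\E$.
\end{Theorem}

Statement 1 is essentially contained in Goursat's theory of two Pfaffian equations in six variables \cite{Goursat18}; the new part is statement 2. It remains to control the length of the chain. Call $\E$ \emph{linearisable by extension} if some integrable extension of $\E^\infty$ of rank at most seven is absolutely equivalent to a linear equation $\psi_{xy}=a(x,y)\psi_x+b(x,y)\psi_y+c(x,y)\psi$.

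\begin{Theorem}\label{thBound}
Let $\E$ be hyperbolic and not linearisable by extension. Then its Laplace chain has at most $N_0=10^5$ members. Consequently, the absolute class of $\E$ consists of at most $N_0$ contact classes, and in any absolute equivalence from $\E$ to a scalar equation the functions $x'$, $y'$, $u'$ have order at most $N_0$.
\end{Theorem}

We have not tried to optimise $N_0$. What matters is that it does not depend on the equation.

\subsection{Some examples}

Starting from $u_{xy}=e^u+1$, the substitutions $v=u_x$ and $w=v_x-\frac12v^2$ lead to
\begin{gather*}
v_{xy}=v(v_y-1),\qquad w_{xy}=-w-\tfrac12w_y^2 .
\end{gather*}
Their inverses are $u=\log(v_y-1)$ and $v=-w_y$. These three equations form a chain of length two.

The extension in Theorem \ref{thBound} cannot be avoided. The classical equation of Moutard type
\begin{gather}\label{eqMoutard}
u_{xy}=(e^{-u})_x-(e^u)_y
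\end{gather}
comes from $\psi_{xy}=\psi$ through $u=\log(\psi_x/\psi)$. The Laplace transformation $u_{j+1}=\log(D_xu_j+e^{u_j})$ maps \eqref{eqMoutard} to itself, so its chain is infinite. The Laplace invariants along the chain are $e^{u_{j+1}-u_j}$, and their consecutive ratios are functionally independent. For a linear equation these ratios depend on $x$, $y$ only. Hence \eqref{eqMoutard} itself is not absolutely equivalent to a linear equation.

\section{Laplace generators and strong characteristics}\label{secLaplace}

Let $X$, $Y$ be the characteristic fields of a hyperbolic equation, or their lifts to an integrable extension.

\subsection{Generators of the module of contact forms}

\begin{Definition}
A form $\vartheta\in C$ is a \emph{Laplace generator} if $\vartheta$, $X^i\vartheta$, $Y^i\vartheta$ ($i\geq1$) is a basis of $C$ and $YX\vartheta\in\Span{\vartheta,X\vartheta,Y\vartheta}$.
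\end{Definition}

This notion is not affected by rescaling $\vartheta$, $X$ or $Y$. By Lemma \ref{lemSymb}, the contact form of every presentation of a hyperbolic equation is a Laplace generator.

Formula \eqref{eqLap} defines $\vartheta^+$ and $h$ for any Laplace generator. The line $\Span{\vartheta^+}$ consists of those elements of $\Span{\vartheta,X\vartheta}$ which $Y$ maps into $\Span{\vartheta,X\vartheta}$. If $h\neq0$, then $\vartheta=h^{-1}(Y+b)\vartheta^+$. It follows that $\vartheta^+$ is again a Laplace generator, and that $(\vartheta^+)^-$ is proportional to $\vartheta$.

The next argument uses a bi-degree, as in the linear theory \cite{Shem}.

\begin{Proposition}\label{propGen}
Let $\vartheta$, $\vartheta'$ be Laplace generators. After exchanging $X$ and $Y$ if necessary, there are Laplace generators $\vartheta_0=\vartheta,\dots,\vartheta_N$ with $\vartheta_{j+1}=\vartheta_j^+$ and $\Span{\vartheta_N}=\Span{\vartheta'}$.
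\end{Proposition}

\begin{proof}
For $\omega\in C$, let $\deg_X\omega$ be the largest $i\geq 1$ such that $X^i\vartheta$ occurs in $\omega$, or $0$ if there is none. Define $\deg_Y$ likewise. Induction with $[Y,X]=pX+qY$ shows that $Y$ does not raise $\deg_X$, and that $X$ raises a positive $\deg_X$ by exactly one. The same holds with $X$ and $Y$ exchanged.

Expand $\vartheta$ in the basis $\vartheta'$, $X^i\vartheta'$, $Y^i\vartheta'$. If $\deg_XX\vartheta'>0$, then no $X^i\vartheta'$ with $i\geq1$ occurs, since the highest one would have larger $\deg_X$ than all other terms. The same holds for $Y$.

Assume $\vartheta'\notin\Span\vartheta$, say $N:=\deg_X\vartheta'>0$. Then some $Y^i\vartheta'$ must occur in $\vartheta$, so that $\deg_YY\vartheta'=0$. In particular $\vartheta'\in K[X]\vartheta$. Now
\begin{gather*}
K[X]\vartheta=\Span\vartheta\oplus S,\qquad S:=K[X]\vartheta^+,\qquad YS\subset K[X]\vartheta,\qquad\deg_YY\vartheta=1 .
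\end{gather*}
Hence $\vartheta'\in S$. If $h=0$, then $S$ is a proper submodule, which cannot contain $\vartheta'$. So $\vartheta^+$ is a Laplace generator, and with respect to it $\vartheta'$ has degrees $\deg_X=N-1$ and $\deg_Y=0$. We conclude by induction on $N$.
\end{proof}

\subsection{Generators that come from an equation}

\begin{Lemma}\label{lemRec}
A Laplace generator $\vartheta$ of class at most five is proportional to the contact form of a second-order presentation. If $\vartheta=du'-p'dx'-q'dy'$, with $dx'$, $dy'$ independent on the Cartan planes, then $x'$, $y'$, $u'$ can be taken as its variables.
\end{Lemma}

\begin{proof}
The forms $\vartheta$, $X\vartheta$, $Y\vartheta$ are independent and lie in $\Ret\vartheta$. In particular no total vector field is a Cauchy characteristic, so $\Ret\vartheta$ maps onto $\Omega/C$. Hence the class is five, and we may assume $\vartheta=du'-p'dx'-q'dy'$. The Cartan planes project onto Lagrangian planes, so after a partial Legendre transformation $dx'$, $dy'$ are independent on them.

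The total derivatives of $u'$ with respect to $x'$, $y'$ define a map $U\to J^\infty$. The differentials of the jet coordinates of order at most $r$ pull back to a spanning set of $\Span{dx',dy'}\oplus\D_r\vartheta$, which has dimension $2r+3$. For $r=1,2$, this shows that the image in $J^2$ is a second-order equation $\E'$. Since $\E'^\infty$ has exactly $2r+3$ coordinates of order at most $r$, Lemma \ref{lemInv} applies.
\end{proof}

\begin{Proposition}\label{propStep}
Let $\theta$ be the contact form of a hyperbolic equation. The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$a)$] the $X$-characteristics are strong;
\item[$b)$] $d_V\lambda\in F_1+\Span{X^2\theta}$;
\item[$c)$] $d\theta^+\equiv0 \mod K[X]\theta$.
\end{enumerate}
If they hold, then $\theta^+$ has class at most five and
\begin{gather}\label{eqRet}
\Ret\Span{\theta,\theta^+}=\Ret\theta+\Span{X^2\theta}.
\end{gather}
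\end{Proposition}

\begin{proof}
Since $\lambda$ has order two, $d_V\lambda\equiv\lambda_1X^2\theta+\lambda_2Y^2\theta$ modulo $F_1$. Condition b) says that $\lambda_2=0$.

The Lagrangian planes through an $X$-characteristic line form a straight line in a fibre of $J^2\to J^1$, with direction $(dy-\lambda dx)^2$. This direction is tangent to $\E$, and it is annihilated by $X^2\theta$ but not by $Y^2\theta$. So $\lambda_2=0$ means that $\lambda$ is constant along the integral curves of this direction field, that is, that these curves are straight. Thus a) is equivalent to b).

Put $I=\Span{\theta,\theta^+}$. From $X\theta=D_x\theta+\lambda D_y\theta$ we get $d_V\theta^+\equiv d_V\lambda\wedge D_y\theta$ modulo $\theta$. Also $(\mu-\lambda)D_y\theta\equiv Y\theta$ and $Y\theta^+\equiv 0$ modulo $I$. By \eqref{eqSplit},
\begin{gather}\label{eqStr}
d\theta\equiv\tau\wedge Y\theta,\qquad
d\theta^+\equiv(\sigma-\lambda_1D_y\theta)\wedge X^2\theta+\lambda_2\,Y^2\theta\wedge D_y\theta\mod I .
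\end{gather}
Hence b) is equivalent to c). If $\lambda_2=0$, then \eqref{eqStr} gives \eqref{eqRet}. Moreover, modulo $\theta^+$ the form $d\theta^+$ is then the sum of a multiple of $X^2\theta$ and a multiple of $\theta$, so the class of $\theta^+$ is at most five.
\end{proof}

\section{Geometry of long Laplace chains}\label{secLong}

\subsection{Left and right functions}

Let $\E_0,\dots,\E_N$ be a chain of presentations of $U$, $N\geq2$. Let $\theta_j$ be their contact forms, and $W_j:=\Ret\theta_j$. In this section $X$, $Y$, $\sigma$, $\tau$, $p$, $q$ are defined by \eqref{eqXY} in the coordinates of $\E_1$, and $X_+$, $Y_+$, $\sigma_+$, $\tau_+$ in those of $\E_{N-1}$.

Complete the $\theta_j$ to a basis of $C$ by $\theta_{-i}=Y^i\theta_0$ and $\theta_{N+i}=X_+^i\theta_N$. Put
\begin{gather*}
C_j^-=\Span{\theta_k\mid k\le j},\qquad C_j^+=\Span{\theta_k\mid k\ge j},\qquad \Lambda_j^\pm=W_j+C_j^\pm\quad(0\le j\le N).
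\end{gather*}
By Section \ref{secLaplace}, we have $YC_j^-\subset C_j^-$ and $XC_j^-\subset C_{j+1}^-$ for $j\geq0$. Symmetrically, $XC_j^+\subset C_j^+$ and $YC_j^+\subset C_{j-1}^+$ for $j\le N$. Furthermore,
\begin{gather}\label{eqTri}
X\theta_k=a_k\theta_k+b_k\theta_{k+1}\quad(k\geq0),\qquad Y\theta_k=c_k\theta_k+h_k\theta_{k-1}\quad(k\le N),
\end{gather}
with $b_k\ne0$ and $h_k\neq0$.

\begin{Lemma}\label{lemLR}
The spaces $\Lambda_j^-$ increase with $j$, and the spaces $\Lambda_j^+$ decrease. They map onto $\Omega/C$, and
\begin{gather*}
\Lambda_j^-\cap C=C_{j+1}^-,\qquad\Lambda_j^+\cap C=C_{j-1}^+,\qquad\Lambda_j^-\cap\Lambda_j^+=W_j .
\end{gather*}
The spaces $\Lambda^-_j$ with $j\geq1$ and $\Lambda_j^+$ with $j\le N-1$ are integrable. For $1\le j\le N-1$,
\begin{gather}\label{eqLR}
L_Y\Lambda_j^-\subset\Lambda_j^-,\qquad L_X\Lambda_j^-\subset\Lambda_{j+1}^-,\qquad
L_{X_+}\Lambda_j^+\subset\Lambda_j^+,\qquad L_{Y_+}\Lambda_j^+\subset\Lambda_{j-1}^+ .
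\end{gather}
\end{Lemma}

\begin{proof}
The space $W_j$ maps onto $\Omega/C$ with kernel $\Span{\theta_{j-1},\theta_j,\theta_{j+1}}$, which gives the three intersections. Computing $\Ret\Span{\theta_j,\theta_{j+1}}$ by \eqref{eqRet} from both sides, we get $W_j+\Span{\theta_{j+2}}=W_{j+1}+\Span{\theta_{j-1}}$. This gives monotonicity.

Hence $\Lambda_j^-=\Span{dx,dy}+C_{j+1}^-$ for $j\geq1$, where $x$, $y$ are the variables of $\E_1$. Now $L_Xdx=L_Ydx=0$ and $L_Xdy=d\lambda\in\Lambda_2^-$. By \eqref{eqdF} for $\E_0$, we have $d\theta_0\equiv0$ modulo $K[Y]\theta_1$. Proposition \ref{propStep}, with $X$ and $Y$ exchanged, then gives $L_Ydy=d\mu\in\Lambda_1^-$. The first two inclusions follow, the first one also for $j=N$. So $\Lambda_j^-$ is spanned by the spaces $L_Y^iW_j$, and is therefore integrable. The rest is symmetric.
\end{proof}

Put $K_j^\pm:=K(\Lambda_j^\pm)$. The form $\theta_k$ is basic for $\Lambda_j^-$ if $k\le j$, and for $\Lambda_j^+$ if $k\geq j$. Therefore, for $1\le k\le N-1$,
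\begin{gather}\label{eqCoeff}
a_k,b_k\in K_{k+1}^-,\qquad c_k,h_k\in K_k^-,\qquad\lambda,\mu,p,q\in K_2^- .
\end{gather}
The elements of $K_1^-$ are the \emph{left functions} of the chain, and those of $K_{N-1}^+$ are its \emph{right functions}. Passing to a subchain enlarges both fields.

\subsection{Two-sided extensions}

\begin{Definition}
An integrable extension $\tU\to U$ of rank one, with module of contact forms $\tC\supset C$, is \emph{two-sided} if there are fibre coordinates $t_\pm$ and forms $\omega_\pm\in\tC\setminus C$ such that $\omega_-$ is basic for $\Lambda_1^-+\Span{dt_-}$ and $\omega_+$ is basic for $\Lambda_{N-1}^++\Span{dt_+}$.
\end{Definition}

Here and below, spaces of forms on $U$ are pulled back to $\tU$ and the scalars are extended.

\begin{Proposition}\label{propExt}
Let $N\geq9$ and let $\tU\to U$ be two-sided. Then either $\tU$, or a section of it that is tangent to the Cartan distribution, carries a chain of length $N-7$. For this chain, $t_-$ and the old left functions are left functions, and $t_+$ and the old right functions are right functions.
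\end{Proposition}

\begin{proof}
Put $\tL_j^\pm=\Lambda_j^\pm+\Span{dt_\pm}$ and $\tC_j^\pm=C_j^\pm+\Span{\omega_\pm}$, so that $\tL_j^\mp\cap\tC=\tC^\mp_{j\pm1}$ for $1\le j\le N-1$. Since $\omega_-$ annihilates $X$ and $Y$, we have $d(Yt_-)\in\tL_1^-$ and $d(Xt_-)\in\tL_2^-$, and symmetrically for $t_+$. Thus \eqref{eqLR} holds with tildes. Together with \eqref{eqTri}, this gives
\begin{gather}
Y\tC_j^-\subset\tC_j^-,\qquad \tC_j^-=\{\omega\in\tC_{j+1}^-\mid X\omega\in\tC_{j+1}^-\}\qquad (j\geq2),\label{eqTm}\\
X\tC_j^+\subset\tC_j^+,\qquad \tC_j^+=\{\omega\in\tC_{j-1}^+\mid Y\omega\in\tC_{j-1}^+\}\qquad (j\le N-2).\label{eqTp}
\end{gather}
A multiple of $\omega_+$ equals $\omega_-+\sum_ke_k\theta_k$. For $2\le j\le N-3$, the form
\begin{gather*}
\vartheta_j:=\omega_-+\sum_{k\le j}e_k\theta_k
\end{gather*}
spans $\tC_j^-\cap\tC_{j+1}^+$. By \eqref{eqTm} and \eqref{eqTp},
\begin{gather}\label{eqVt}
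X\vartheta_j\in\Span{\vartheta_j,\theta_{j+1}},\qquad Y\vartheta_j\in\Span{\vartheta_j,\theta_j}.
\end{gather}

We claim that
\begin{gather}\label{eqRetVt}
\Ret\vartheta_j\subset\tL_j^-\cap\tL_{j+1}^+ .
\end{gather}
Let $S_k=\tC_j^-\cap\tC_k^+$. For $k\ll0$ this space is spanned by $\omega_-$ and the $Y^i\theta_j$ with $i\le j-k$, so it is defined over $\tL_j^-$. For $k\le j$, the space $S_{k+1}$ is the kernel of the linear map $S_k\to\tL_j^-/S_k$ induced by $Y$, and $Y$ preserves basic forms. By induction, $S_{j+1}=\Span{\vartheta_j}$ is defined over $\tL_j^-$. Symmetrically, it is defined over $\tL_{j+1}^+$. This proves \eqref{eqRetVt}.

\emph{Suppose that $e_j\neq0$ for all $3\le j\le N-3$.} Let $3\le j\le N-4$. Then $\vartheta_j$ lies neither in $\tC^-_{j-1}$ nor in $\tC^+_{j+2}$. By \eqref{eqTm} and \eqref{eqTp}, the forms $\theta_{j+1}$ and $\theta_j$ really occur in \eqref{eqVt}. Hence $K[X]\vartheta_j=\tC_{j+1}^+$ and $K[Y]\vartheta_j=\tC_j^-$, and $\vartheta_j$ is a Laplace generator of $\tC$. By \eqref{eqVt}, $\vartheta_j^+$ is proportional to $\vartheta_{j+1}$.

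The right-hand side of \eqref{eqRetVt} meets $\tC$ in $\Span{\vartheta_j,\theta_j,\theta_{j+1}}$, so $\vartheta_j$ has class at most five. By Lemma \ref{lemRec}, the forms $\vartheta_3,\dots,\vartheta_{N-4}$ define a chain. Its left space at $\vartheta_j$ is contained in $\tL_j^-$. The two are equal, since both map onto $\Omega/\tC$ with kernel $\tC_{j+1}^-$. Likewise its right space is $\tL_{j+1}^+$. This gives the statement.

\emph{Suppose that $e_j=0$ for some $3\le j\le N-3$.} Then $\vartheta:=\vartheta_j=\vartheta_{j-1}$, and \eqref{eqVt} for $j$ and $j-1$ shows that $\Span\vartheta$ is stable under $X$ and $Y$. By \eqref{eqTm} and \eqref{eqTp}, $\vartheta\in\tC_2^-\cap\tC_{N-2}^+$, so $\vartheta=\vartheta_2=\vartheta_{N-3}$. As $X$ and $Y$ are Cauchy characteristics, $\Ret\vartheta\subset\tC$. Now \eqref{eqRetVt} gives
\begin{gather*}
\Ret\vartheta\subset\tC_3^-\cap\tC_{N-3}^+=\Span\vartheta .
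\end{gather*}
So $\vartheta=0$ is completely integrable. Its leaves are sections tangent to the Cartan distribution, that is, copies of $U$. Since $\vartheta\in\tL_1^-\cap\tL_{N-1}^+$, on a leaf we have $dt_-\in\Lambda_1^-$ and $dt_+\in\Lambda_{N-1}^+$. Any subchain of length $N-7$ of the original chain will do.
\end{proof}

\subsection{Comparison of the two ends of a chain}

Write $X=\rho X_+$ and $Y=\rho'Y_+$, and define the contact forms
\begin{gather*}
A:=\rho^{-1}\sigma_+-\sigma,\qquad B:=\rho'^{-1}\tau_+-\tau .
\end{gather*}
Expand $X^iA=\sum_kA_k^i\theta_k$. For a given $m\geq0$, put $\Xi_k:=(A_k^0,\dots,A_k^m)\in K^{m+1}$.

\begin{Lemma}\label{lemA}
\begin{enumerate}\itemsep=0pt
\item[$1)$] For $i+3\le k\le N-i-4$, we have $A_k^i\in K^-_{k+i+3}$, and the coefficient of $\theta_k$ in $X_+^i(\rho A)$ lies in $K^+_{k-i-3}$.
\item[$2)$] $(Y+p)A\in C_2^-+C_{N-3}^+$. There is a matrix $\Pi$ over $K_{m+2}^-$ such that
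\begin{gather}\label{eqRec}
h_{k+1}\Xi_{k+1}=-(Y-\Pi+c_k)\Xi_k,\qquad m+3\le k\le N-4 .
\end{gather}
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Let $x'$, $y'$ be the variables of $\E_{k+2}$. Define $\sigma'\in\Span{dx',dy'}$ by $\sigma'(X)=1$ and $\sigma'(Y)=0$. By \eqref{eqLR}, it is basic for $\Lambda^-_{k+3}$. We have $\rho^{-1}\sigma_+-\sigma'\in\Lambda_{k+2}^+\cap C=C_{k+1}^+$. So $A_k^0$ is the coefficient of $\theta_k$ in the basic form $\sigma'-\sigma\in C_{k+3}^-$, and $A^0_k\in K^-_{k+3}$. The general case follows by induction from \eqref{eqLR}, \eqref{eqCoeff} and
\begin{gather*}
A_k^{i+1}=XA_k^i+a_kA_k^i+b_{k-1}A_{k-1}^i .
\end{gather*}
For $\rho A=\sigma_+-\rho\sigma$, argue in the same way with $\E_{k-2}$ and $X_+$, which preserves each $K_j^+$.

2) If a form takes the values $1$, $0$ on $X$, $Y$, then $L_Y+p$ maps it into $C$. Therefore $(L_Y+p)\sigma\in\Lambda_1^-\cap C=C_2^-$. Since $L_Y=\rho'L_{Y_+}$ on forms that annihilate $Y$, we also have $(L_Y+p)(\rho^{-1}\sigma_+)\in\Lambda_{N-2}^+\cap C=C_{N-3}^+$. This proves the first claim.

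By induction with $YX=(X+q)Y+pX$, the form $YX^iA$ is congruent modulo $C_{i+2}^-+C_{N-3}^+$ to a combination of $A,\dots,X^iA$ with coefficients in $K_{i+2}^-$. Taking the coefficients of $\theta_k$ gives \eqref{eqRec}.
\end{proof}

By \eqref{eqRec}, if $k\geq m+3$, then $\Span{\Xi_k,\dots,\Xi_{k+r}}$ is spanned by the vectors $(Y-\Pi)^i\Xi_k$, $i\le r$. Consequently:
\begin{gather}\label{eqProp}
\text{if $\Xi_k,\dots,\Xi_{k+r}$ are dependent, then they span all $\Xi_l$ with $k\le l\le N-4$.}
\end{gather}
We say that $P\in K[X]$ \emph{kills $A$ on} a set of indices if no $\theta_k$ with $k$ in this set occurs in $PA$. For $P$ of order at most $m$, this means that the vector of coefficients of $P$ annihilates the corresponding $\Xi_k$.

The next proposition is the crucial step. Its proof ends with a count of orders of vanishing, as in Lie's classification of finite-dimensional algebras of vector fields on the line.

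\begin{Proposition}\label{propODE}
If $N\geq80$, then some non-zero $P\in K[X]$ of order at most $15$ kills $A$ on $[59,N-4]$.
\end{Proposition}

\begin{proof}
By \eqref{eqProp} with $m=15$, it is enough to show that the sixteen vectors $(A_k^0,\dots,A_k^{15})$, $59\le k\le74$, are dependent. Suppose they are independent.

Take $m=28$, and identify $\Xi_k$ with $\sum_iA_k^i\varepsilon^i/i!\in K[\varepsilon]/(\varepsilon^{29})$. Put $V=\Span{\Xi_{59},\dots,\Xi_{74}}$. By our assumption,
\begin{gather}\label{eqOrd}
\text{every non-zero element of $V$ vanishes at $\varepsilon=0$ to order at most $15$.}
\end{gather}
By Lemma \ref{lemA}, the entries of $\Xi_{31}$ lie in $K_{62}^-$. The field $K_{62}^-$ is stable under $Y$, so by \eqref{eqRec} and \eqref{eqCoeff} the same is true of the entries of $\Xi_{59}$ and of all $(Y-\Pi)^i\Xi_{59}$. Hence $V$ is cut out by linear equations with coefficients in $K_{62}^-$.

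Consider the integrable space
\begin{gather*}
\Lambda:=\Lambda_{62}^-+\Lambda_{76}^+=\Span{\sigma,\tau,A,B}+C_{63}^-+C_{75}^+ .
\end{gather*}
Let $z$ be the first independent variable of $\E_{N-1}$, so that $Xz=\rho$ and $dz=\rho A+\rho\sigma+\tau_+$. We have $L_X^i(\rho\sigma)\in\Lambda_{i+1}^-$. We also have $L_X^i\tau_+\in\Lambda_{N-1}^+$, because $L_X$ preserves the forms that annihilate $X$ and agrees with $\rho L_{X_+}$ on them. So $d(X^iz)\equiv X^i(\rho A)$ modulo $\Lambda$ for $i\le29$. In terms of the series
\begin{gather*}
\mathbf z=\sum_iX^iz\,\frac{\varepsilon^i}{i!},\qquad\mathbf A=\sum_iX^iA\,\frac{\varepsilon^i}{i!},
\end{gather*}
this reads $d\mathbf z\equiv\mathbf z'\mathbf A$ modulo $\Lambda$ and $\varepsilon^{30}$, where the prime is $\partial_\varepsilon$. Apply $d$, substitute $d\mathbf z'\equiv\mathbf z''\mathbf A+\mathbf z'\mathbf A'$, and divide by $\mathbf z'$. The result is
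\begin{gather*}
d\mathbf A\equiv\mathbf A\wedge\mathbf A'\mod\Lambda,\ \varepsilon^{29}.
\end{gather*}
Modulo $\Lambda$ and $\varepsilon^{29}$, the form $\mathbf A$ takes values in $V$. The coefficients of the equations of $V$ have differentials in $\Lambda$. Hence $d\mathbf A$, and so $\mathbf A\wedge\mathbf A'$, also takes values in $V$ modulo $\Lambda$ and $\varepsilon^{29}$.

The vectors $v$ annihilated by $\Lambda$ form a space of dimension at least $11-2=9$. For them $\mathbf A(v)\equiv\sum_{k=64}^{74}\theta_k(v)\Xi_k$. This depends injectively on $v$, and vanishes at $\varepsilon=0$ since $A\in\Lambda$. So the series $\mathbf A(v)$ have at least nine different orders of vanishing, all between $1$ and $15$. Choose $v_1$, $v_2$ with orders $15\geq r_1>r_2\geq8$. Then
\begin{gather*}
\mathbf A(v_1)\mathbf A(v_2)'-\mathbf A(v_2)\mathbf A(v_1)'
\end{gather*}
represents an element of $V$ and has order exactly $r_1+r_2-1\in[16,28]$. This contradicts \eqref{eqOrd}.
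\end{proof}

\subsection{Characteristic coordinates}

\begin{Proposition}\label{propCoord}
Let $N'\geq2$ and $N\geq32(N'+70)+200$. Then some integrable extension of $U$ of rank at most three carries a chain of length $N'$ and a function $\xi$ which is both left and right, with $Y\xi=0$ and $X\xi\neq0$. The old left functions remain left, and the old right functions remain right.
\end{Proposition}

\begin{proof}
Put $M=N'+70$ and $\I_r=[59+r,N-4-r]$. Let $m(r)$ be the least order of a non-zero operator that kills $A$ on $\I_r$. It does not increase with $r$, and $m(0)\le15$ by Proposition \ref{propODE}. So there is $r_0\le15M$ such that $m(r)$ has a constant value $m$ on $[r_0,r_0+M]$. Let $P$ be the monic operator of order $m$ that kills $A$ on $\I_{r_0}$, and put $k_0=59+r_0$.

\emph{The case $m=0$.} Here $A=A^-+A^+$, with $A^-\in C_{k_0-1}^-$ and $A^+\in C^+_{k_0+M+1}$. The form
\begin{gather*}
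\alpha=\sigma+A^-=\rho^{-1}\sigma_+-A^+
\end{gather*}
lies in $\Lambda_j^-\cap\Lambda_j^+=W_j$ for $k_0\le j\le k_0+M$. Since $W_j\cap W_{j+3}\cap C=0$, it spans the annihilator of $Y$ in $W_j\cap W_{j+3}$ for $k_0\le j\le k_0+M-3$. Hence $\Span\alpha$ is defined over $\Lambda_{k_0+3}^-$ and over $\Lambda_{k_0+M-4}^+$. The intersection of these two spaces meets $C$ trivially, so it has dimension at most two. The class of $\alpha$ is odd, hence equal to one. Thus $\Span\alpha=\Span{d\xi}$, and a subchain of $\E_{k_0},\dots,\E_{k_0+M}$ gives the statement.

From now on $m\geq1$.

\emph{The operator $P$ is determined by either end.} For $k=k_0$ and for $k=k_0+M$, the vectors $\Xi_k,\dots,\Xi_{k+m-1}\in K^{m+1}$ are independent. Otherwise, by \eqref{eqProp}, two independent operators of order at most $m$ would kill $A$ on $\I_{k-59}$, and so would one of smaller order. Hence either set of $m$ indices determines $P$. By Lemma \ref{lemA}, the coefficients of $P$ lie in $K_{k_0+32}^-$. Let $P_+$ be the monic operator in $X_+$ proportional to $P\circ\rho^{-1}$. The same lemma shows that its coefficients lie in $K^+_{k_0+M-18}$.

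\emph{The operator $P$ is invariant along $Y$.} Write $Y\circ P=Q\circ(Y+p)+P_1$, with $Q,P_1\in K[X]$ of order at most $m$. By Lemma \ref{lemA}, $P_1$ kills $A$ on $\I_{r_0+1}$, so $P_1\in KP$. On a solution, take characteristic coordinates $\bar x$, $\bar y$ with $X=g\partial_{\bar x}$. Then $Y+p=g^{-1}\circ Y\circ g$. The relation $P_1\in KP$ now says that the monic operator in $\partial_{\bar x}$ proportional to $P\circ g^{-1}$ does not depend on $\bar y$. Thus $Pv=0$ is an ODE for vector fields $vX$ on the $\bar x$-line.

\emph{The projective structure.} Such an ODE defines a projective structure on the line. For $m\geq2$, its charts are the coordinates of the Laguerre--Forsyth normal form \cite[Chapter II]{Wil}. For $m=1$, they are the M\"obius transforms of a coordinate $\xi$ for which $\partial_\xi$ is a solution. In terms of any parameter, the charts are the functions with a prescribed Schwarzian derivative. This Schwarzian is a universal polynomial in the coefficients of the monic operator and their first derivatives.

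We obtain $s\in K_{k_0+33}^-$ and $s_+\in K^+_{k_0+M-18}$ with the following property. On every solution, the charts $\xi$ are the three-parameter family of solutions of
\begin{gather}\label{eqTower}
\begin{aligned}
&Xt_1=s+\tfrac12t_1^2,\qquad&&Yt_1=Xp+pq+pt_1,\\
&Xt_2=t_1t_2,&&Yt_2=pt_2,\\
&X\xi=t_2,&&Y\xi=0,
\end{aligned}
\end{gather}
with $t_2\neq0$. They are also described by the analogous system with $X_+$, $Y_+$, $s_+$, in the unknowns $t_1^+=(t_1-X\rho/\rho)/\rho$, $t_2^+=t_2/\rho$ and $\xi$. By the Cauchy--Kovalevskaya theorem every finite jet lies on a solution, so \eqref{eqTower} is compatible.

Pass to the subchain $\E_{k_0+32},\dots,\E_{k_0+M-17}$, of length $N'+21$. Now $s$, $p$, $q$, $Xp$ are left functions and $\sigma$, $\tau$ are basic for the first left space, and the corresponding statements hold on the right. So the first row of \eqref{eqTower} is a two-sided extension. After one application of Proposition \ref{propExt}, $t_1$ is left and $t_1^+$ is right, so the second row is two-sided. After another one, the third row is two-sided. A third application leaves a chain of length $N'$ for which $\xi$ is both left and right.
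\end{proof}

\section{Proof of the main results}\label{secProofs}

\subsection{Proof of Theorem \ref{thIrr}}

Let $\theta$, $\theta'$ be the two contact forms. By Lemma \ref{lemSymb} the symbols are proportional, and they are irreducible over $K$. Write $\theta'=P\theta$ and $\theta=Q\theta'$, with $P,Q\in\D$ of least possible order. Then the symbol of $\ell$ divides neither the symbol of $P$ nor that of $Q$, so it does not divide their product. Since $QP-1\in\D\ell$, the operator $QP$ has order zero. Hence $P\in K$, and Lemma \ref{lemSymb} applies. \qed

\subsection{Proof of Theorem \ref{thPar}}

Put $\eta=X\theta$ and $I=\Span{\theta,\eta}$. If $b=0$ in \eqref{eqPar}, then $C$ is the union of the finite-dimensional $X$-stable spaces $I+D_yI+\dots+D_y^rI$. If $b\neq0$, then $K[X]\theta$ is stable under $D_y$, so $C$ is a free $K[X]$-module with basis $\theta$.

By Lemma \ref{lemSymb}, any other presentation is parabolic, with the same $X$ up to a factor. It therefore falls under the same alternative. If $b\neq0$, then $\theta$ and $\theta'$ differ by a unit of $K[X]$, that is, by a function. This proves the second statement.

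Let now $b=0$. We have $X^2=D_x^2+2\lambda D_xD_y+\lambda^2D_y^2+(X\lambda)D_y$, and the coefficients of $\ell$ have order two. Hence $X\lambda$ has order at most two, and
\begin{gather*}
Xd_V\lambda=d_V(X\lambda)-(D_y\lambda)d_V\lambda\in F_2 .
\end{gather*}
The space $F_2$ has the basis $\theta$, $\eta$, $D_y\theta$, $D_y\eta$, $D_y^2\theta$, and $X$ maps only the last of these out of $F_2$. So $d_V\lambda\equiv\lambda_1D_y\eta$ modulo $F_1$. Put $\hat\tau=dy-\lambda dx-\lambda_1D_y\theta$. Formula \eqref{eqSplit} gives
\begin{gather}\label{eqFive}
d\theta\equiv\hat\tau\wedge D_y\theta,\qquad d\eta\equiv\hat\tau\wedge D_y\eta\mod I .
\end{gather}
Thus $\Ret I$ has dimension five and annihilates $X$. In other words, $I$ is a system of two Pfaffian equations in five first integrals of $X$. Such systems can be solved explicitly \cite{Cartan10,MR}; we recall the argument in the form that we need.

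Let $\omega_1$, $\omega_2$ be generators of $I$ in these five variables, and put $\omega=\omega_1+\kappa\omega_2$. The condition $\omega\wedge(d\omega)^2=0$ is one quasi-linear first-order PDE for $\kappa$. Its principal part does not vanish, by \eqref{eqFive}, so it has a local solution. Then $\omega$ has class three, and we may assume $\omega=df-f_1dy'$. Since $D_y\omega\notin\Span\omega$, after a Legendre transformation we may assume $D_yy'\neq0$.

By \eqref{eqFive}, $\omega_2\notin\Span{df,df_1,dy'}$. So $\omega_2$ has an integrating factor on the two-dimensional level sets of $f$, $f_1$, $y'$. This gives
\begin{gather*}
I=\Span{df-f_1dy',\ dg-g_1dy'-g_2df_1},\qquad Xf=Xg=Xy'=0 .
\end{gather*}
Take $x$, $y'$ as independent variables. The total derivatives are $X$ and $D=D_y/D_yy'$, and $f_1=Df$. With the corresponding $d_V$, we have $I=\Span{d_Vf,\ d_Vg-g_2Dd_Vf}$. Any basis of $I$ is a basis of the free $K[D]$-module $C$, and hence so is $d_Vf$, $d_Vg$. Therefore the differentials of $x$, $y'$, $D^if$, $D^ig$ form a basis of $\Omega$. By Lemma \ref{lemInv}, the functions $x$, $y'$ and $u'=f+xg$ define an absolute equivalence with $u'_{xx}=0$. \qed

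\subsection{Proof of Theorem \ref{thHyp}}

If $h\neq0$ and the $X$-characteristics are strong, then $\E^+$ exists by Proposition \ref{propStep} and Lemma \ref{lemRec}.

Let now $\theta'$ be the contact form of any presentation, not proportional to $\theta$. By Proposition \ref{propGen}, up to exchanging $X$ and $Y$, there are Laplace generators $\theta_0=\theta,\dots,\theta_N$ with $\theta_{j+1}=\theta_j^+$ and $\Span{\theta_N}=\Span{\theta'}$. In particular $h\neq0$. We have $\theta_1\in\D_{N-1}\theta'$, so by \eqref{eqdF} the form $d\theta_1$ vanishes modulo
\begin{gather*}
\D_N\theta'=\Span{\theta_0,\dots,\theta_N,X\theta_N,\dots,X^N\theta_N}\subset K[X]\theta .
\end{gather*}
By Proposition \ref{propStep}, the $X$-characteristics of $\E$ are strong. For $N=1$ this completes the proof of statement 1. In general it shows that $\E^+$ exists, and statement 2 follows by induction on $N$ and Lemma \ref{lemSymb}. \qed

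\subsection{Proof of Theorem \ref{thBound}}

By \eqref{eqRet}, the variables of $\E_{\pm N}$ have order at most $N+1$ with respect to $\E$. In view of Theorem \ref{thHyp}, it is enough to show that a chain of length $10^5$ makes $\E$ linearisable by extension.

Apply Proposition \ref{propCoord} with $N'=2888$, which requires $N\geq94856$. Then apply it to the reversed chain, with $X$ and $Y$ exchanged and $N'=14$. We get an extension of rank at most six, a chain $\E_0,\dots,\E_{14}$ on it, and functions $x$, $y$ that are both left and right, with $Yx=Xy=0$. Take $x$, $y$ as independent variables and rescale so that $X=D_x$ and $Y=D_y$. For $1\le j\le13$,
\begin{gather*}
W_j=\Span{dx,dy,\theta_{j-1},\theta_j,\theta_{j+1}}.
\end{gather*}

\subsubsection{Reduction to a lattice}

We have $d_V\theta_j\equiv\zeta_j\theta_{j-1}\wedge\theta_{j+1}$ modulo $\theta_j$. For $j\le12$, apply $D_x$ and reduce modulo $\theta_j$, $\theta_{j+1}$. By \eqref{eqTri}, the left-hand side gives $0$ and the right-hand side gives $\zeta_jb_{j+1}\theta_{j-1}\wedge\theta_{j+2}$. So $\zeta_j=0$, and by the Frobenius theorem $\Span{\theta_j}=\Span{d_Vu_j}$ for functions $u_1,\dots,u_{12}$. Now \eqref{eqTri} becomes
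\begin{gather*}
D_xu_j=f_j(x,y,u_j,u_{j+1}),\qquad D_yu_j=g_j(x,y,u_j,u_{j-1}),
\end{gather*}
where $f_j$ and $g_j$ really depend on their last arguments.

Write $\partial_j=\partial/\partial u_j$. For $2\le j\le11$, the relation $D_yf_j=D_xg_j$ is an identity in $x$, $y$, $u_{j-1}$, $u_j$, $u_{j+1}$. Applying $\partial_{j-1}\partial_{j+1}$ gives
\begin{gather*}
\partial_j\log|\partial_{j+1}f_j|=\partial_j\log|\partial_{j-1}g_j| .
\end{gather*}
Both sides equal a function $\phi_j(x,y,u_j)$. Replace $u_j$ by $\int\exp\big({-}\int\phi_j\,du_j\big)du_j$. Then the variables separate:
\begin{gather}\label{eqSep}
D_xu_j=\alpha_j+\beta_{j+1},\qquad D_yu_j=\gamma_j+\delta_{j-1},\qquad 2\le j\le 11 .
\end{gather}
Here a function with index $k$ depends only on $x$, $y$, $u_k$. A prime will denote $\partial_k$, and $\beta_k'$, $\delta_k'$ are non-zero. For $3\le j\le10$ the compatibility condition reads
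\begin{gather}
\partial_y(\alpha_j+\beta_{j+1})+\alpha_j'(\gamma_j+\delta_{j-1})+\beta_{j+1}'(\gamma_{j+1}+\delta_j)\nonumber\\
\qquad=\partial_x(\gamma_j+\delta_{j-1})+\gamma_j'(\alpha_j+\beta_{j+1})+\delta_{j-1}'(\alpha_{j-1}+\beta_j).\label{eqComp}
\end{gather}

Apply $\partial_j\partial_{j+1}$ and $\partial_j\partial_{j-1}$ to \eqref{eqComp}. We find that $\kappa_{j+1}:=\beta_{j+1}''/\beta_{j+1}'$ and $\nu_{j-1}:=\delta_{j-1}''/\delta_{j-1}'$ depend only on $x$, $y$, and that
\begin{gather}\label{eqR1}
\gamma_j''=\kappa_{j+1}\delta_j',\qquad\alpha_j''=\nu_{j-1}\beta_j' .
\end{gather}
Next apply $(\partial_{j+1}-\kappa_{j+1})\partial_{j+1}$ and $(\partial_{j-1}-\nu_{j-1})\partial_{j-1}$ to \eqref{eqComp}. After a shift of the index,
\begin{gather}\label{eqR2}
\partial_y\kappa_j+\kappa_j\gamma_j'+\gamma_j''=0,\qquad\partial_x\nu_j+\nu_j\alpha_j'+\alpha_j''=0,\qquad4\le j\le9 .
\end{gather}

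Let $4\le j\le9$, and suppose that $\kappa_{j+1}\neq0$. Then $\gamma_j''\ne0$ and $\gamma_j'''=\nu_j\gamma_j''$ by \eqref{eqR1}. The first equation in \eqref{eqR2} and its derivative give $\kappa_j=-\nu_j\neq0$. The same conclusion follows from $\nu_{j-1}\neq0$. This property therefore spreads in both directions, and only two cases remain.

\subsubsection{The case $\kappa_j=\nu_j=0$ for $5\le j\le8$}

By \eqref{eqR1}, the functions $\alpha_6$, $\beta_7$, $\gamma_7$, $\delta_6$ are affine. Eliminate $u_7$ from the equations \eqref{eqSep} for $D_xu_6$ and $D_yu_7$. We get a linear hyperbolic equation for $u_6$, which becomes homogeneous after subtracting a particular solution. By Lemma \ref{lemRec}, it is a presentation of our extension.

\subsubsection{The case $\kappa_j=-\nu_j\neq0$ for $4\le j\le9$}

Replacing $u_j$ by $\kappa_ju_j$ preserves the form of \eqref{eqSep}, so we may assume $\kappa_j=1$ and $\nu_j=-1$. Then $G_j:=\beta_j'$ and $H_j:=-\delta_j'$ are the products of $e^{u_j}$ and $e^{-u_j}$, respectively, with non-zero functions of $x$, $y$. By \eqref{eqR1} and \eqref{eqR2}, $\alpha_j'=-\beta_j'$ and $\gamma_j'=-\delta_j'$ for $5\le j\le8$. Hence, up to added functions of $x$, $y$,
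\begin{gather*}
D_xu_j\equiv G_{j+1}-G_j,\qquad D_yu_j\equiv H_{j-1}-H_j,\qquad 5\le j\le 8 .
\end{gather*}
The function $T_j:=D_yG_j+D_xH_{j-1}$ depends on $x$, $y$, $u_{j-1}$, $u_j$, and cross-differentiation gives $T_{j+1}\equiv T_j$. From $T_7\equiv T_5$ it follows that $T_7$ depends only on $x$, $y$. Choose $\chi(x,y)$ with $\chi_x=T_7$. Then
\begin{gather*}
D_x\psi=G_7\psi,\qquad D_y\psi=(\chi-H_6)\psi
\end{gather*}
is an integrable extension of rank one. We have $D_yG_7=G_7(H_6-H_7+\chi_1)$ for some $\chi_1(x,y)$, and therefore
\begin{gather}\label{eqLin}
\psi_{xy}=(\chi+\chi_1)\psi_x-G_7H_7\,\psi .
\end{gather}
The product $G_7H_7$ depends only on $x$, $y$, so \eqref{eqLin} is linear.

Finally, $\vartheta=d_V\psi/\psi$ satisfies $D_x\vartheta=G_7d_Vu_7$ and $D_y\vartheta=H_6d_Vu_6$, so it is a Laplace generator. By Lemma \ref{lemRec}, equation \eqref{eqLin} is a presentation of an extension of rank at most seven. \qed

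\section{Self-equivalences of hyperbolic equations}\label{secSelf}

Equation \eqref{eqMoutard} has self-equivalences of arbitrarily high order. Theorem \ref{thBound} shows that this requires an underlying linear equation.

\begin{Corollary}
Let $\E$ be a connected hyperbolic equation with globally defined characteristic fields $X$, $Y$, and suppose that it is not linearisable by extension. Then every absolute equivalence between open subsets of $\E^\infty$ that preserves each family of characteristics is a contact transformation.
\end{Corollary}

\begin{proof}
The iterated Laplace transforms of $\theta$ are meromorphic on $\E^\infty$. The vanishing of a Laplace invariant, and the condition of having class five, are analytic identities. So the Laplace chain is indexed by the same interval near all generic points, and this interval is finite by Theorem \ref{thBound}.

By Theorem \ref{thHyp}, the equivalence pulls $\theta$ back to a multiple of some $\theta_j$. Since it preserves each family of characteristics, it maps the interval onto itself by the shift by $j$. Hence $j=0$, and Lemma \ref{lemSymb} applies.
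\end{proof}

\end{document}
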